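\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\inter}{int}

\title[The size of the support of the limit distribution]{The size of the support of the limit distribution of optimal Riesz energy points on compact sets in $\mathbb{R}^{d}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a compact set in $\R^d$, $d\ge3$, of positive $s$-capacity, and let $S$ be the support of the limit distribution of points on $K$ with minimal Riesz $s$-energy. We study the range $0\le s<d-2$, where the maximum principle fails, and assume no regularity or symmetry of $K$. For $s\le d-3$, which includes the logarithmic case in $\R^3$, we prove that $S$ is $(d-1)$-rectifiable and that its area is at most the area of any surface enclosing $K$. The inequality and the exponent $d-3$ are both sharp: for every $d-3<s<d-2$ we construct $K$ such that $S$ has Hausdorff dimension greater than $d-1$. In that range the dimension is nevertheless at most $\min\{s+2,d-c_d\}$, with $c_d>0$ independent of $s$, whereas in the Coulomb case $s=d-2$ the support can have positive volume.
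\end{abstract}

\maketitle

\section{Introduction}

Consider $N$ equal charges that are confined to a compact set $K\subset\R^d$, $d\ge3$, and repel one another through the kernel
\[
k_s(x):=\frac{1}{s|x|^{s}}\quad(s>0),\qquad k_0(x):=\log\frac1{|x|}.
\]
They are {\em optimal Riesz energy points} if they minimize $\sum_{j\ne k}k_s(x_j-x_k)$. We always assume that $0\le s<d$ and that $K$ has positive $s$-capacity, which means that
\[
I_s[\mu]:=\iint k_s(x-y)\,d\mu(x)\,d\mu(y)
\]
is finite for some probability measure $\mu$ on $K$. As $N\to\infty$, the normalized counting measures of optimal points then converge weak-star to the {\em equilibrium measure} $\mu_{s,K}$, the unique minimizer of $I_s$ among these measures \cite[Ch.~4]{BoHS}. Its support $S_{s,K}$ is the part of $K$ that the charges occupy in the limit. The question of this paper is how large that part can be.

Write $U^\mu:=k_s*\mu$. Among probability measures on $K$ of finite energy, $\mu=\mu_{s,K}$ is the only one for which there is a constant $V$ with
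\begin{align}
U^{\mu}&\ge V\qquad\text{approximately everywhere on }K,\label{var1}\\
U^{\mu}&\le V\qquad\text{everywhere on }\supp\mu;\label{var2}
\end{align}
see \cite[Ch.~II]{La} and \cite{BoHS}. The exceptional set in \eqref{var1} has zero $s$-capacity. Hence, with $\dim$ denoting Hausdorff dimension,
\begin{equation}\label{level}
\dim\big(S_{s,K}\setminus\{U^\mu=V\}\big)\le s.
\end{equation}

For $d-2\le s<d$ the maximum principle determines the support. It contains every point of the outer boundary of $K$ near which that boundary has positive capacity \cite[Ch.~II, no.~13]{La}. For a product of fat Cantor sets it therefore has positive volume. When $s=d-2$, the equilibrium measure is harmonic measure from infinity, and much is known about the dimension of the measure itself. In the plane it is at most $1$ (Jones and Wolff \cite{JW}). For $d\ge3$ it is bounded away from $d$ (Bourgain \cite{Bo}; see Badger and Jain \cite{BJ} for recent explicit bounds), but it can exceed $d-1$ (Wolff \cite{Wo}).

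For $s<d-2$, classical theory places the support in the outer boundary, which for a general $K$ is no restriction on its size. Hardin, Saff and Stahl \cite{HSS} proved that on a set of revolution in $\R^3$ the logarithmic equilibrium measure occupies only the outermost part. Brauchart, Hardin and Saff \cite{BHS}, whose paper is our starting point, found sets of revolution on which the support omits part of the outer boundary for $0<s<1/3$. They conjectured that such sets exist for each $0<s<1$. Both papers rely on rotational symmetry. D\k{a}browski and Orponen \cite{DO} proved that the logarithmic equilibrium measure on a $C^{1,\alpha}$ curve is absolutely continuous. They point out the lack of general structure theorems for $0\le s<d-2$, and they ask for dimension estimates when $K$ is fractal.

Put
\[
D(d,s):=\sup_K\ \dim S_{s,K}.
\]
We show that $D(d,s)$ has three regimes, separated by $s=d-3$ and $s=d-2$. In detail, the results are as follows.

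\begin{itemize}
\item For $0\le s\le d-3$ and every $K$, the support is $(d-1)$-rectifiable and
\[
\Hm^{d-1}(S_{s,K}\cap\Omega)\le\Hm^{d-1}(\partial\Omega)
\]
for every bounded open set $\Omega$ with smooth boundary (Theorem~\ref{thm:area}). The constant $1$ is optimal, and $D(d,s)=d-1$. Thus the Jones--Wolff theorem, which fails for harmonic measure in $\R^3$, holds for the logarithmic equilibrium measure in every dimension. For $d\ge3$ it even holds for the closed support.

\item In the same range, the support contains no point at which $K$ is bounded by a hypersurface of negative mean curvature (Proposition~\ref{prop:curv}).

\item For $d-3<s<d-2$ we have $D(d,s)\le\min\{s+2,d-c_d\}$, where $c_d>0$ depends only on $d$ (Theorem~\ref{thm:upper}). So $D(d,\cdot)$ is continuous at $d-3$ and jumps to the value $d$ at $d-2$. As a by-product, one solid torus verifies the conjecture of \cite{BHS} for all $0<s<1$ at once (Example~\ref{eg:torus}).

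\item The threshold $d-3$ is exact: $D(d,s)>d-1$ for every $d-3<s<d-2$. In fact, any bounded piece of a sufficiently flat Reifenberg set lies in the support of some $s$-equilibrium measure (Theorem~\ref{thm:lower}).
\end{itemize}

In $\R^3$, then, logarithmic charges always settle on a rectifiable set of finite area, while every exponent $0<s<1$ admits supports of dimension greater than $2$. We do not find the exact value of $D(d,s)$ in the middle regime. The fractal part of our examples carries no mass, and we leave open whether the measure $\mu_{s,K}$ itself can have dimension greater than $d-1$ in that regime.

\medskip
{\bf Outline of the paper.}
Section~\ref{sec:hess} collects facts about the derivatives of a Riesz potential. Section~\ref{sec:area} treats $s\le d-3$, where the level sets of the potential are mean convex. The dimension bounds are proved in Section~\ref{sec:upper}. In Section~\ref{sec:lower} we construct a potential that attains its maximum on a snowflake, and we turn it into an equilibrium potential by a fixed point argument. The appendix determines the sign of one integral.

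\section{Derivatives of the potential}\label{sec:hess}

We write $B(x,r)$ for an open ball, $|E|$ for Lebesgue measure, and $\Hm^t$ for Hausdorff measure, normalized so that $\Hm^{d-1}$ is area. Positive constants $c,C$ may change from line to line.

Let $0\le s<d-2$, let $\mu$ be a compactly supported probability measure, and put $U:=U^\mu$. The second derivatives of $k_s$ are locally integrable. So $U\in W^{2,1}_{\rm loc}$, and its gradient and Hessian agree almost everywhere with
\[
g(x):=-\int\frac{x-y}{|x-y|^{s+2}}\,d\mu(y),\qquad
H(x):=\int\frac{(s+2)\,\xi\otimes \xi-I}{|x-y|^{s+2}}\,d\mu(y),
\]
where $\xi=(x-y)/|x-y|$. For $t,M>0$ let
\[
F_{t,M}:=\{x\in\R^d:\ \mu(B(x,r))\le Mr^t\text{ for all }r>0\}.
\]

\begin{lem}\label{lem:basic}
The potential $U$ has the following properties.
\begin{enumerate}
\item If the integral $H(x)$ converges absolutely and $\nu$ is a unit vector, then
\begin{align}
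\tr H(x)&=-(d-2-s)\int\frac{d\mu(y)}{|x-y|^{s+2}},\label{lap}\\
\tr H(x)-\nu\cdot H(x)\nu&=-\int\frac{d-3-s+(s+2)(\xi\cdot\nu)^2}{|x-y|^{s+2}}\,d\mu(y).\label{tang}
\end{align}
In particular, $U$ is superharmonic and $-\Delta U$ has a positive lower bound on every bounded set.
\item For each $t>0$, $\Hm^t$-almost every point lies in $\bigcup_{M\in\mathbb N}F_{t,M}$.
\item Let $s\le d-3$, $x\in F_{d-1,M}$ and $0<r<1/4$. With $C=C(d,s,M)$,
\begin{align}
\int_{B(x,r)}|\nabla U(z)-g(x)|\,dz&\le Cr^{d+1}\log(1/r),\label{loglip}\\
\int_{B(x,r)}|U(z)-U(x)-g(x)\cdot(z-x)|\,dz&\le Cr^{d+2}\log(1/r).\label{apdiff}
\end{align}
\item Let $s>0$, $s+2<t<s+3$, and $x,x'\in F_{t,M}$ with $r:=|x-x'|\le1$. Then
\begin{align*}
|U(x')-U(x)-g(x)\cdot(x'-x)|&\le Cr^2,\\
|g(x')-g(x)-H(x)(x'-x)|&\le Cr^{t-s-1}.
\end{align*}
\end{enumerate}
\end{lem}

\begin{rmk}
By \eqref{tang}, $U$ is superharmonic on every hyperplane when $s\le d-3$. Sign properties of this kind are known. They underlie the superposition principle for the $p$-Laplacian \cite{CZ,LM} and the role of Riesz kernels in the theory of $p$-plurisubharmonic functions \cite{HL}. Cuf\'i and Verdera \cite{CV} used differentiability of potentials to show that the Newtonian equilibrium measure is singular.
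\end{rmk}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Part (1) is read off from the formula for $H$. By the $5r$-covering lemma, the complement of $F_{t,M}$ has $t$-dimensional Hausdorff content at most $C/M$. This gives (2).

For (3) and (4), split $\mu$ into its parts inside and outside $B(x,2r)$. In (3), the inner part contributes at most $Cr^{d-2-s}\le Cr$ both to $|g(x)|$ and to the mean of $|\nabla U|$ over $B(x,r)$. For $z\in B(x,r)$, the outer part contributes at most
\[
Cr\int_{|x-y|\ge2r}|x-y|^{-s-2}\,d\mu(y)\le Cr\log(1/r)
\]
to $|\nabla U(z)-g(x)|$, because $s+2\le d-1$. This proves \eqref{loglip}. Now apply the Poincar\'e inequality to $U(z)-g(x)\cdot(z-x)$ on the balls $B(x,2^{-j}r)$ and sum over $j$. The means of the superharmonic function $U$ over these balls tend to $U(x)$, so \eqref{apdiff} follows.

In (4), we have $\int_{B(z,3r)}|z-y|^{-s-j}\,d\mu(y)\le Cr^{t-s-j}$ for $z\in\{x,x'\}$ and $j=0,1,2$. This bounds the inner parts term by term. By Taylor's formula, the outer parts are at most $Cr^2\int_{|x-y|\ge2r}|x-y|^{-s-j}\,d\mu(y)$, with $j=2$ and $j=3$ respectively. These two integrals are $O(1)$ and $O(r^{t-s-3})$.
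\end{proof}

\section{The support in the case $0\le s\le d-3$}\label{sec:area}

\subsection{The area inequality}
We call a set {\em $(d-1)$-rectifiable} if countably many $C^1$ hypersurfaces cover it up to an $\Hm^{d-1}$-null set.

\begin{thm}\label{thm:area}
Let $0\le s\le d-3$ and let $K\subset\R^d$ be a compact set of positive $s$-capacity. Then $S_{s,K}$ is $(d-1)$-rectifiable, and
\begin{equation}\label{area}
\Hm^{d-1}(S_{s,K}\cap\Omega)\le\Hm^{d-1}(\partial\Omega)
\end{equation}
for every bounded open set $\Omega$ with smooth boundary.
\end{thm}

\begin{rmk}
If $K$ is a ball, then $S_{s,K}=\partial K$. Slightly larger balls $\Omega$ show that the constant in \eqref{area} cannot be lowered. For the logarithmic energy in $\R^3$, the theorem says in particular that the support has area at most $4\pi r^2$ in every ball of radius $r$, whatever $K$ is.
\end{rmk}

We use the structure theorems of De Giorgi and Federer \cite[Ch.~5]{EG}. If $G$ has locally finite perimeter, let $\partial_*G$ be the set of points at which both $G$ and its complement have positive upper density. Then $\partial_*G$ is $(d-1)$-rectifiable, and $|\nabla\one_G|$ is the restriction of $\Hm^{d-1}$ to $\partial_*G$.

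\begin{proof}[Proof of Theorem~\ref{thm:area}]
Write $\mu=\mu_{s,K}$, $S=S_{s,K}$ and $U=U^\mu$. We show that $S$ is rectifiable and that
\begin{equation}\label{trace}
\int_S\varphi\,d\Hm^{d-1}\le\int|\nabla\varphi|\,dx
\end{equation}
for all compactly supported Lipschitz functions $\varphi\ge0$. Taking $\varphi=\min\{1,\dist(\cdot,\Omega^c)/\eps\}$ and letting $\eps\to0$ then gives \eqref{area}.

If $S$ lies in a hyperplane, \eqref{trace} follows by integrating along the normal lines. So assume that it does not. Then the covariance matrix of $\mu$ is positive definite, and $\int((x-y)\cdot\nu)^2d\mu(y)\ge c$ for all $x$ and all unit vectors $\nu$. On $B(0,R)$, both \eqref{lap} and \eqref{tang} are therefore at most some constant $-c_R<0$.

{\em Step 1: $1/|\nabla U|$ is locally integrable.} For $\delta>0$ put $X_\delta:=\nabla U/(|\nabla U|^2+\delta^2)^{1/2}$. This field belongs to $W^{1,1}_{\rm loc}$, and $|X_\delta|\le1$. Writing $\nabla U=|\nabla U|\nu$, we have almost everywhere on $B(0,R)$
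\begin{equation}\label{div}
\dv X_\delta=\frac{\delta^2\tr H+|\nabla U|^2(\tr H-\nu\cdot H\nu)}{(|\nabla U|^2+\delta^2)^{3/2}}
\le\frac{-c_R}{(|\nabla U|^2+\delta^2)^{1/2}}.
\end{equation}
Integrate against $\varphi\ge0$ supported in $B(0,R)$ and let $\delta\to0$. This gives $c_R\int\varphi/|\nabla U|\le\int|\nabla\varphi|$.

{\em Step 2: the perimeter of $G:=\{U>V\}$.} This step is a weak form of the calibration argument which shows that the leaves of a mean convex foliation are outward minimizing; compare \cite{HI}. Let $h_\eta$ equal $1$ on $(-\infty,V]$, equal $0$ on $[V+\eta,\infty)$, and be affine in between. Both $X_\delta$ and $\varphi\,h_\eta(U)$ are bounded and lie in $W^{1,1}_{\rm loc}$, so we may integrate by parts. By \eqref{div}, $\int X_\delta\cdot\nabla(\varphi\,h_\eta(U))\ge0$, and hence
\[
\frac1\eta\int_{\{V<U<V+\eta\}}\varphi\,X_\delta\cdot\nabla U\le\int|\nabla\varphi|.
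\]
As $\delta\to0$, the left side tends to $\int\varphi\,|\nabla(h_\eta(U))|$. As $\eta\to0$, we have $h_\eta(U)\to1-\one_G$ in $L^1_{\rm loc}$. By lower semicontinuity of the variation, $G$ has locally finite perimeter and
\[
\int_{\partial_*G}\varphi\,d\Hm^{d-1}\le\int|\nabla\varphi|.
\]
It remains to show that $\Hm^{d-1}(S\setminus\partial_*G)=0$.

{\em Step 3: critical points are negligible.} Let $F:=\{x\in F_{d-1,M}\cap B(0,R):g(x)=0\}$, and suppose that $\Hm^{d-1}(F)>0$. Then, for every small $r$, there are at least $cr^{1-d}$ disjoint balls of radius $r$ centered on $F$. By \eqref{loglip} and Chebyshev's inequality, $|\nabla U|\le Cr\log(1/r)$ on at least half of each ball. Therefore
\[
\big|\{z\in B(0,R+1):|\nabla U(z)|\le\lambda\}\big|\ge\frac{c\lambda}{\log(1/\lambda)}
\]
for all small $\lambda$. Integrating against $d\lambda/\lambda^2$ gives $\int_{B(0,R+1)}1/|\nabla U|=\infty$, contrary to Step 1. So $\Hm^{d-1}(F)=0$.

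By Step 3, \eqref{level} and Lemma~\ref{lem:basic}(2), $\Hm^{d-1}$-almost every $x\in S$ lies in some $F_{d-1,M}$ and satisfies $U(x)=V$ and $g(x)\ne0$. At such a point $G$ has density $1/2$, by \eqref{apdiff}. Hence $x\in\partial_*G$.
\end{proof}

\subsection{Boundary points that carry no charge}
Formula \eqref{tang} also gives a local test for excluding a point from the support. Our sign convention gives a ball positive mean curvature.

\begin{prop}\label{prop:curv}
Let $0\le s\le d-3$. Suppose that near $x_0$ the set $K$ contains $\{f\le0\}$, where $f$ is $C^2$, $f(x_0)=0$ and $\nabla f(x_0)\ne0$. If $\dv(\nabla f/|\nabla f|)<0$ at $x_0$, then $x_0\notin S_{s,K}$.
\end{prop}

\begin{proof}
By \eqref{var1} and strict superharmonicity, the equilibrium potential $U$ exceeds $V$ at every point of $\inter K$. Add a small positive multiple of $|x-x_0|^2$ to $f$. We can then choose a closed ball $B$ about $x_0$ such that $\nu:=\nabla f/|\nabla f|$ has negative divergence on $B$ and $\partial B\cap\{f\le0\}\subset\inter K$. By lower semicontinuity, there are $t>0$ and $V'>V$ with $U>V'$ on $\partial B\cap\{f\le t\}$.

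Take a smooth function $h<V'$ with $h'<0$, $h(0)>V$ and $h(t)<\min_BU$. Then $U>h(f)$ on $\partial B$. The radial mollifications $U_\eps$ of $U$ are smooth potentials that increase to $U$, so $U_\eps>h(f)$ on $\partial B$ for small $\eps$. By \eqref{tang}, the trace over $\nu^\perp$ of the Hessian of $U_\eps-h(f)$ is at most $-h'(f)|\nabla f|\dv\nu<0$. This function therefore has no interior minimum in $B$. It follows that $U(x_0)\ge U_\eps(x_0)>h(0)>V$, and \eqref{var2} applies.
\end{proof}

\section{Upper bounds in the case $d-3<s<d-2$}\label{sec:upper}

\begin{thm}\label{thm:upper}
There is $c_d>0$, depending only on $d$, such that
\[
\dim S_{s,K}\le\min\{s+2,\ d-c_d\}
\]
for all $d-3<s<d-2$ and all compact sets $K\subset\R^d$ of positive $s$-capacity.
\end{thm}

\begin{eg}\label{eg:torus}
Let $A$ be a closed Jordan domain in the open right half-plane, bounded by an Osgood curve all of whose subarcs have positive area. Rotating $A$ about the vertical axis gives a solid torus $\Gamma(A)\subset\R^3$. Every nonempty relatively open part of its outer boundary has positive volume. For $s=1$ the support is the whole outer boundary. For every $0\le s<1$ it is nowhere dense in that boundary, by Theorems~\ref{thm:area} and~\ref{thm:upper}.
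\end{eg}

The uniform bound comes from a statement about subharmonic functions. Its proof combines Bourgain's dichotomy \cite{Bo} with the quadratic growth estimate familiar from the obstacle problem. The dimension estimates for boundaries of H\"older domains \cite{JM} rest on a similar mechanism.

\begin{prop}\label{prop:zero}
There is $c_d\in(0,1)$ with the following property. If $u$ is subharmonic on $\R^d$ and $\Delta u$ is bounded below by a positive constant on each bounded set, then $\dim\{u=0\}\le d-c_d$.
\end{prop}

\begin{proof}
Put $E:=\{u=0\}$ and $v:=\max\{u,0\}$, and fix a dyadic unit cube $Q_0$. For a dyadic cube $Q\subset Q_0$ of side $\ell(Q)$, let $M(Q):=\sup_{3Q}v$. If $x\in E\cap Q$, then $u-c|\cdot-x|^2$ is subharmonic near $3Q_0$ and vanishes at $x$. Hence
\begin{equation}\label{nondeg}
M(Q)\ge c\,\ell(Q)^2\qquad\text{whenever }Q\cap E\neq\emptyset.
\end{equation}

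Let $L=2^m$ be large, depending only on $d$. The {\em children} of $Q$ are its $L^d$ dyadic subcubes of side $\ell(Q)/L$. A child is {\em central} if it lies in $\frac12Q$. Call $Q$ {\em thin} if, for some child $P$, the set $E\cap P$ can be covered by dyadic cubes $P_i\subset P$ with $\sum\ell(P_i)^{d-1}\le\frac12\ell(P)^{d-1}$. Otherwise call $Q$ {\em thick}.

We claim that there is $c_0=c_0(d)>0$ such that, for all large $L$,
\begin{equation}\label{decay}
M(Q')\le e^{-c_0L}M(Q)\qquad\text{if $Q'$ is a central child of a thick cube }Q.
\end{equation}
Let $y\in Q$ and $r:=2\sqrt d\,\ell(Q)/L$. Apply Frostman's lemma \cite[Thm.~8.8]{Ma} in the child containing $y$. It gives a measure $\sigma$ on a compact subset of $E\cap B(y,r)$, with mass at least $cr^{d-1}$ and with $\sigma(B(z,t))\le t^{d-1}$ for all balls. Its Green potential $G\sigma$ in $B(y,2r)$ is at most $Cr$ everywhere and at least $cr$ at $y$. These constants depend only on $d$. Since $v$ vanishes on $\supp\sigma$, the maximum principle gives
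\[
v(y)\le\Big(1-\frac{G\sigma(y)}{Cr}\Big)\sup_{B(y,2r)}v\le\Big(1-\frac cC\Big)\sup_{B(y,2r)}v.
\]
Starting from a point of $3Q'\subset\frac34Q$, we can iterate this at least $cL$ times without leaving $Q$. This proves \eqref{decay}.

Put $b:=2^{-d}$ and $\eps:=L^{-d}$, and define $\theta$ by $L^\theta=1+b\eps$. Then
\[
\frac{b\eps}{2\log L}\le\theta\le\frac1{m+1}.
\]
We give each cube $Q$ a family of weighted {\em successors} that covers $E\cap Q$.
\begin{itemize}
\item If $Q$ is thick, its successors are its children. The central ones have weight $L^{-d}(1-\eps)$, and the others have weight $L^{-d}(1+b\eps)$.
\item If $Q$ is thin, its successors are the children other than $P$, with weight $L^{-d}(1+b\eps)$, and the cubes $P_i$, with weight $L^{-d}(\ell(P_i)/\ell(P))^{d-1}$.
\end{itemize}
The total weight is $b(1-\eps)+(1-b)(1+b\eps)\le1$ in the first case. In the second it is at most $(1-\eps)(1+b\eps)+\eps/2\le1$.

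Every successor $Q'$, other than a central child of a thick cube, has weight at least $(\ell(Q')/\ell(Q))^{d-\theta}$. For the cubes $P_i$ this holds because $y:=\ell(P)/\ell(P_i)\ge2$ satisfies $y\ge(Ly)^{1/(m+1)}$. For a central child of a thick cube, the same bound holds with an extra factor $e^{-3\eps}$.

Consider a chain of $k$ successors leading from $Q_0$ to a cube $Q$ that meets $E$. Suppose that $n$ of its steps go to a central child of a thick cube. By \eqref{nondeg} and \eqref{decay},
\[
n\le\frac{2}{c_0L}\log\frac1{\ell(Q)}+C.
\]
The product of the weights along the chain is therefore at least $c\,\ell(Q)^{d-\theta+6\eps/(c_0L)}$. Fix $L$ so large that $6/(c_0L)\le b/(4\log L)$. The product is then at least $c\,\ell(Q)^{d-\theta/2}$.

For fixed $k$ these products sum to at most $1$. The final cubes cover $E\cap Q_0$ and have side at most $L^{-k}$. Hence $\Hm^{d-\theta/2}(E\cap Q_0)<\infty$, and we may take $c_d=\theta/2$.
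\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $U$ be the equilibrium potential. By \eqref{level}, it is enough to bound the dimension of $E:=\{U=V\}$. Proposition~\ref{prop:zero}, applied to $V-U$, gives $\dim E\le d-c_d$.

Next let $s+2<t<s+3$, so that $t>d-1$. Split $E\cap F_{t,M}$ into the part $E_1$ where $g\ne0$ and the part $E_0$ where $g=0$. For $x\in E_1$ let $\nu_x:=g(x)/|g(x)|$. For $x\in E_0$ let $\nu_x$ be a unit eigenvector of $H(x)$ with nonzero eigenvalue, which exists by \eqref{lap}. In both cases Lemma~\ref{lem:basic}(4) gives, for $x\in E_i$,
\[
\nu_x\cdot(x'-x)=o(|x'-x|)\qquad\text{as }x'\to x,\ x'\in E_i.
\]
A set with this property is covered by countably many Lipschitz graphs over hyperplanes \cite[Lemma~15.13]{Ma}. So $\Hm^t(E\cap F_{t,M})=0$ for every $M$. Lemma~\ref{lem:basic}(2) now gives $\Hm^t(E)=0$.
\end{proof}

\section{Supports of dimension greater than $d-1$}\label{sec:lower}

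A nonempty closed set $\Sigma\subset\R^d$ is {\em $\delta$-flat}, in the sense of Reifenberg, if the following holds. For all $z\in\Sigma$ and $r>0$ there is a hyperplane $P$ through $z$ such that $\Sigma\cap B(z,r)$ lies within distance $\delta r$ of $P$, and $P\cap B(z,r)$ lies within distance $\delta r$ of $\Sigma$.

The standard fractal example is the product of $\R^{d-2}$ with a von Koch curve of small angle, continued periodically along a line (cf.\ \cite{DT}). For any given $\delta>0$, this set is $\delta$-flat once the angle is small enough. Its intersection with every ball centered on it has dimension greater than $d-1$.

\begin{thm}\label{thm:lower}
Let $d-3<s<d-2$. There is $\delta=\delta(d,s)>0$ such that, for every $\delta$-flat set $\Sigma$ and every closed ball $B$ centered on $\Sigma$, some compact set $K$ satisfies $\Sigma\cap B\subset S_{s,K}$. In particular, $D(d,s)>d-1$.
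\end{thm}

The theorem follows at once from Propositions~\ref{prop:ridge} and~\ref{prop:realize} below. Throughout this section,
\[
\beta:=d-2-s\in(0,1),\qquad\alpha:=d-s=2+\beta,\qquad \omega(x):=(1+|x|)^{-d-\alpha}.
\]
We fix $\kappa$ with $1+\beta<\kappa<2$. Such a number exists precisely because $s>d-3$. Note that $0<2-\kappa<\alpha-\kappa<1$.

\subsection{Recovering a density from its potential}
The operator
\[
\Lambda h(x):=\int\frac{h(x)-h(y)}{|x-y|^{d+\beta}}\,dy
\]
is a positive multiple of $(-\Delta)^{\beta/2}$, and the Fourier transform of $k_s$ is a positive multiple of $|\xi|^{-\alpha}$. So there is $c_*>0$ such that $\Lop:=-c_*\Lambda\Delta$ satisfies
\begin{equation}\label{inv}
U^{\Lop v}=v
\end{equation}
for $v\in C_c^\infty$. More generally, let $v$ be continuous with compact support, and suppose that its distributional Laplacian is an integrable function $h$ with
\begin{equation}\label{besov}
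\iint\frac{|h(x)-h(y)|}{|x-y|^{d+\beta}}\,dx\,dy<\infty.
\end{equation}
Then $\Lop v\in L^1$, and mollification and Fubini's theorem give \eqref{inv} almost everywhere. If $\supp v\subset\overline{B(0,R)}$, integration by parts yields
\begin{equation}\label{tail}
|\Lop v(x)|\le C_R\|v\|_\infty\,\omega(x),\qquad|x|\ge R+1.
\end{equation}
If in addition $v\in C^3$, then \eqref{inv} holds everywhere and
\begin{equation}\label{smooth}
|\Lop v|\le C_R\|v\|_{C^3}\,\omega\qquad\text{on }\R^d.
\end{equation}
Our model function is $u_0(x):=|x_d|^\kappa$. By Appendix~\ref{app}, there is $a>0$ with
\begin{equation}\label{flat}
\Lop(-u_0)=a|x_d|^{\kappa-\alpha}.
\end{equation}

\subsection{A potential that is maximal on a flat set}
Let $\Sigma$ be $\delta$-flat and put $\rho:=\dist(\cdot,\Sigma)$. Take a Whitney partition of unity $\{\psi_Q\}$ for $\R^d\setminus\Sigma$ \cite[Ch.~VI]{St}. Let $\eta_Q$ be a fixed radial mollifier, scaled to have radius $\ell(Q)/10$. Define
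\[
u:=\Big(\sum_Q\psi_Q\cdot(\rho*\eta_Q)\Big)^{\kappa}\quad\text{off }\Sigma,\qquad u:=0\quad\text{on }\Sigma.
\]
We allow any similar copy of the dyadic grid, so that the class of pairs $(\Sigma,u)$ is invariant under rigid motions and the natural rescaling. With constants independent of $\Sigma$,
\begin{equation}\label{ubounds}
u\ge c\rho^\kappa,\qquad|\nabla^ju|\le C_j\rho^{\kappa-j}\quad(j\ge0).
\end{equation}
Mollification preserves affine functions, so $u=u_0$ when $\Sigma=\{x_d=0\}$. Powers of a regularized distance are standard barriers for nonlocal operators; see for instance \cite{RS}.

\begin{lem}\label{lem:profile}
For sufficiently small $\delta$, the following hold with constants depending only on $d,s,\kappa$.
\begin{enumerate}
\item $\int_{B(z,r)}\rho^{-p}\le Cr^{d-p}$ for all $z\in\R^d$, $r>0$ and $0\le p\le\alpha-\kappa$.
\item The distributional Laplacian of $u$ is its pointwise Laplacian $h$ off $\Sigma$, and
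\[
\int\frac{|h(x)-h(y)|}{|x-y|^{d+\beta}}\,dy\le C\rho(x)^{\kappa-\alpha}.
\]
Moreover, $\Delta(\chi u)$ satisfies \eqref{besov} for every $\chi\in C_c^\infty$.
\item Suppose that $\rho_n\to|x_d|$ locally uniformly, for a sequence of $\delta$-flat sets $\Sigma_n$. Then $u_n\to u_0$ in $C^\infty_{\rm loc}(\{x_d\neq0\})$ and in $C^{1,\gamma}_{\rm loc}(\R^d)$ for every $\gamma<\kappa-1$. Also $\Delta u_n\to\Delta u_0$ in $L^1_{\rm loc}(\R^d)$.
\item $\Lop(-u)\ge c\rho^{\kappa-\alpha}$ off $\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\delta\le\delta_0$ and $z\in\Sigma$. The set $\Sigma\cap B(z,r)$ lies in a slab of width $2\delta_0r$, so it is covered by $C_d\delta_0^{1-d}$ balls of radius $\delta_0r$ centered on $\Sigma$. Fix $q\in(\alpha-\kappa,1)$, and then fix $\delta_0$ with $C_d\delta_0\le\delta_0^q$. Iterating the covering gives
\[
|B(z,r)\cap\{\rho<\lambda r\}|\le C\lambda^qr^d,\qquad0<\lambda<1.
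\]
This extends to arbitrary centers $z$ by enlarging the ball, and it implies (1).

(2) Multiply $u$ by a smooth cutoff that vanishes where $u<\lambda^\kappa$ and equals $1$ where $u>2\lambda^\kappa$. By \eqref{ubounds}, the Laplacian of the product differs from $h$ by $O(\rho^{\kappa-2}\one_{\{\rho<C\lambda\}})$. By (1), this tends to $0$ in $L^1_{\rm loc}$ as $\lambda\to0$. Hence $\Delta u=h$.

For the integral, use $|\nabla h|\le C\rho^{\kappa-3}$ on $B(x,\rho(x)/2)$. By (1), each dyadic annulus about $x$ of radius $r\ge\rho(x)/2$ contributes at most $Cr^{-\beta}(\rho(x)^{\kappa-2}+r^{\kappa-2})$, and summing gives the bound. The same estimates apply to the compactly supported function $\Delta(\chi u)$, and $\rho^{\kappa-\alpha}$ is locally integrable by (1).

(3) On compact subsets of $\{x_d\ne0\}$, the mollifications that define $u_n$ leave $|x_d|$ unchanged for large $n$. So $u_n\to u_0$ uniformly there. By \eqref{ubounds}, all derivatives are bounded on such sets, and $u_n$ is bounded in $C^{1,\kappa-1}_{\rm loc}(\R^d)$. The first two assertions follow from the Arzel\`a--Ascoli theorem. By (1) with $p=\alpha-\kappa>2-\kappa$, the functions $\Delta u_n$ are locally uniformly integrable. This gives the last assertion.

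(4) Suppose that the inequality with $c=a/2$ fails at some point for $\delta_n$-flat sets $\Sigma_n$, where $\delta_n\to0$. After a similarity, that point is $e_d=(0,\dots,0,1)$ and $0$ is a nearest point of $\Sigma_n$. Flatness in $B(0,\delta_n^{-1/2})$ shows that a subsequence of $\rho_n$ converges locally uniformly to the distance from a hyperplane through $0$. Since $\rho_n(e_d)=1$, this hyperplane is $\{x_d=0\}$. We use (3) on bounded sets, and (1) to bound the tails of the integrals uniformly. This gives $\Lop(-u_n)(e_d)\to\Lop(-u_0)(e_d)=a$, a contradiction.
\end{proof}

\begin{prop}\label{prop:ridge}
Let $\delta$ be sufficiently small, let $\Sigma$ be $\delta$-flat, and let $B$ be a closed ball centered on $\Sigma$. Then there is $w\in L^1(\R^d)$, with $w\ge c\,\omega$ almost everywhere, such that $U^w$ is continuous, vanishes at infinity, and attains its maximum at every point of $\Sigma\cap B$.
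\end{prop}

\begin{proof}
After a similarity, $B$ is the closed unit ball and $\{x_d=0\}$ approximates $\Sigma$ in $B(0,\delta^{-1/2})$. Thus Lemma~\ref{lem:profile}(3) applies as $\delta\to0$, uniformly in $\Sigma$. Fix $\chi\in C_c^\infty(B(0,2))$ with $0\le\chi\le1$ and $\chi=1$ on $B$.

{\em Step 1: a potential close to the model.} For $0<\lambda\le1$ put
\[
w_\lambda(x):=a\min\{1,|\lambda x|^{-d}\}\,|x_d|^{\kappa-\alpha},\qquad U_\lambda:=U^{w_\lambda}.
\]
Then $w_\lambda\in L^1$, $w_\lambda\ge a\omega$, and $U_\lambda(x)=\lambda^{-\kappa}U_1(\lambda x)$. The ball $B(x,r)$ contributes at most $Cr^\kappa$ to $U_1(x)$, so $U_1$ is continuous and vanishes at infinity. Both $k_s$ and $w_1$ are even in each coordinate and nonincreasing in its absolute value. Convolution preserves this property, so $U_1$ is maximal at $0$.

By \eqref{flat}, the integrable function $w_1+\Lop(\chi u_0)$ is smooth in $B(0,1)$. Its potential equals $U_1+u_0$ in that ball, so $U_1+u_0$ is smooth there. It is also even. Taylor's formula gives
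\[
\|U_\lambda+u_0-U_\lambda(0)\|_{C^3(B(0,2))}=O(\lambda^{2-\kappa}),\qquad\lambda\to0.
\]
Let $V:=\max_{|x|\ge1}U_\lambda(x)$. Since $U_\lambda(1,0,\dots,0)\le V\le U_\lambda(0)$, the function $f_\lambda:=V-u_0-U_\lambda$ tends to $0$ in $C^3(B(0,2))$.

{\em Step 2: inserting $\Sigma$.} With $v:=u_0-u$, define
\[
W:=(1-\chi)U_\lambda+\chi(V-u)=U_\lambda+\chi f_\lambda+\chi v.
\]
Then $W\le V$ everywhere and $W=V$ on $\Sigma\cap B$. By \eqref{inv} and Lemma~\ref{lem:profile}(2), $W$ is almost everywhere the potential of
\[
w:=w_\lambda+\Lop(\chi f_\lambda)+\Lop(\chi v)\in L^1.
\]
To show that $w$ is positive, we use the identity
\[
\Lambda\Delta(\chi v)(x)-\chi(x)\Lambda\Delta v(x)
=\Lambda(2\nabla\chi\cdot\nabla v+v\Delta\chi)(x)+\int\frac{\chi(x)-\chi(y)}{|x-y|^{d+\beta}}\,\Delta v(y)\,dy.
\]
Both terms on the right tend to $0$ as $\delta\to0$, uniformly for $|x|\le3$. For the first term, $v\to0$ in $C^{1,\gamma}_{\rm loc}$ for some $\gamma\in(\beta,\kappa-1)$. For the second, Lemma~\ref{lem:profile}(1) bounds the regions $|x-y|<r$ and $|x-y|>1/r$ by $Cr^{\kappa-1-\beta}$ and $Cr^{\alpha-\kappa}$. On the remaining region we use that $\Delta v\to0$ in $L^1_{\rm loc}$.

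For $|x|>3$ we apply \eqref{tail}. Altogether $\Lop(\chi v)=\chi\Lop v+o(1)\,\omega$. By \eqref{smooth} and \eqref{flat},
\[
w=(1-\chi)w_\lambda+\chi\Lop(-u)+o(1)\,\omega\qquad\text{as }\lambda,\delta\to0,
\]
with $o(1)$ uniform on $\R^d$. We have $w_\lambda\ge a\omega$, and Lemma~\ref{lem:profile}(4) gives $\Lop(-u)\ge c$ on $B(0,2)$. So $w\ge c\,\omega$ once $\lambda$ and $\delta$ are small. Finally, $U^w$ is superharmonic and $W$ is continuous. Taking means over small balls shows that $U^w=W$ everywhere.
\end{proof}

\subsection{From a potential to an equilibrium measure}
Off its maximum set, $U^w$ lies strictly below its maximum $V$. We gather the density $w$ onto tiny balls, with radii chosen so that the potential of each ball on itself makes up the deficit. At the same time we adjust $w$ so that the potential on the maximum set does not change.

\begin{prop}\label{prop:realize}
Let $w\in L^1(\R^d)$ satisfy $w\ge c\,\omega$, and suppose that $U^w$ is continuous and vanishes at infinity. Let $E$ be the set where $U^w$ attains its maximum $V$. Then there is a compact set $K$, consisting of $E$ and countably many disjoint closed balls, such that $E\subset S_{s,K}$.
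\end{prop}

We need the Gauss variational problem on the closed unit ball $\mathbb B$; see \cite{Oh}. For a positive continuous function $G$ on $\mathbb B$, a unique positive measure $\tau=\tau_G$ on $\mathbb B$ minimizes $I_s[\tau]-2\int G\,d\tau$. It satisfies
\begin{equation}\label{gauss}
U^{\tau}\ge G\ \text{ approximately everywhere on }\mathbb B,\qquad U^{\tau}\le G\ \text{ on }\supp\tau.
\end{equation}
Let $V_{\mathbb B}:=I_s[\mu_{s,\mathbb B}]$, and let $|\tau|$ denote total mass. We have $V_{\mathbb B}|\tau|^2\le I_s[\tau]=\int G\,d\tau$. Comparison with multiples of $\mu_{s,\mathbb B}$ gives $\int G\,d\tau\ge(\min G)^2/V_{\mathbb B}$. Hence
\begin{equation}\label{mass}
\frac{(\min G)^2}{V_{\mathbb B}\max G}\le|\tau_G|\le\frac{\max G}{V_{\mathbb B}}.
\end{equation}
By weak-star compactness, lower semicontinuity of $I_s$ and uniqueness, the map $G\mapsto\tau_G$ is continuous from the uniform norm to the weak-star topology.

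\begin{proof}[Proof of Proposition~\ref{prop:realize}]
The set $E$ is compact, and $|E|=0$ by Proposition~\ref{prop:zero}. Dini's theorem, applied to the functions $\min\{k_s,n\}*w$, shows that
\begin{equation}\label{dini}
\int_{B(x,r)}k_s(x-y)w(y)\,dy\to0\quad\text{as $r\to0$, locally uniformly in }x.
\end{equation}

{\em Step 1: corrections and cutoffs.} Fix $\chi\in C_c^\infty(B(0,R_0))$ with $0\le\chi\le1$ and $\chi=1$ near $E$. Let $\mathcal F$ be the closure in $C^3$ of
\[
\{f\in C^4(\R^d):\ \supp f\subset\overline{B(0,R_0)},\ \|f\|_{C^4}\le\eps_0\}.
\]
This set is convex and compact in $C^3$. By \eqref{smooth}, we can fix $\eps_0>0$ so that $w_f:=w-\Lop f$ lies between $w/2$ and $3w/2$ for all $f\in\mathcal F$. By \eqref{inv}, $U^{w_f}=U^w-f$.

Let $Q_1,Q_2,\dots$ be the closed Whitney cubes of $\R^d\setminus E$ that meet $B(0,R)$, and put $T:=\R^d\setminus(E\cup\bigcup Q_n)$. Since $T\subset\{|x|\ge R\}$, we can fix $R>2R_0$ such that
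\begin{equation}\label{far}
\|\chi\,U^{w_f\one_T}\|_{C^4}\le\eps_0/2\qquad\text{for all }f\in\mathcal F.
\end{equation}
Choose $\psi_n\in C_c^\infty(\R^d\setminus E)$ with $0\le\psi_n\le1$ and $\psi_n=1$ near $Q_n$. Set $\theta_n:=1-\chi(1-\psi_n)$. Then $0\le\theta_n\le1$, $\theta_n=1$ near $Q_n$, and $\theta_n=0$ near $E$. Consequently
\[
b_n:=\inf\{V-U^w(x):\theta_n(x)\ne0\}\in(0,V].
\]

{\em Step 2: cells.} Divide $Q_n$ into congruent cubes $P_j$, $j\in J_n$, with centers $z_j$ and side $\ell_n$. The index sets $J_n$ are taken disjoint. For $f\in\mathcal F$ let $q_j(f):=\int_{P_j}w_f>0$. Consider any positive measures $\nu_j$ on $\overline{B(z_j,\ell_n/4)}$ with masses $q_j(f)$, and put
\[
\sigma_n:=\sum_{j\in J_n}\nu_j-w_f\one_{Q_n}.
\]
If $\ell_n$ is small enough, then for all such $f$ and $\nu_j$,
\begin{gather}
\|(1-\theta_n)U^{\sigma_n}\|_{C^4}\le2^{-n-1}\eps_0,\label{cellA}\\
\sum_{j\in J_n,\ x\notin\inter P_j}U^{\nu_j}(x)\le U^{w_f\one_{Q_n}}(x)+2^{-n-1}b_n\qquad(x\in\R^d),\label{cellB}\\
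q_j(f)\le\Big(\frac{\ell_n}4\Big)^s\frac{(b_n/2)^2}{V_{\mathbb B}V}\qquad(j\in J_n).\label{cellC}
\end{gather}
Indeed, $\sigma_n$ has mass zero on each cell, and $1-\theta_n$ has compact support disjoint from $Q_n$. So the left side of \eqref{cellA} is $O(\ell_n)$.

If $x\notin\inter P_j$, then $|x-y|\le C|x-y'|$ for all $y\in P_j$ and $y'\in\supp\nu_j$. Hence $U^{\nu_j}(x)\le CU^{w\one_{P_j}}(x)$. By \eqref{dini}, we can fix $r$ so that, for $\ell_n<r/\sqrt d$, the cells meeting $B(x,r)$ contribute at most $2^{-n-2}b_n$ to the sum in \eqref{cellB}. On the other cells, replacing $\nu_j$ by $w_f\one_{P_j}$ causes a total error $O(\ell_nr^{-s-1})$. This gives \eqref{cellB}.

Finally, $q_j(f)\le C\ell_n^s\,U^{w\one_{P_j}}(z_j)=o(\ell_n^s)$ by \eqref{dini}, which gives \eqref{cellC}. We fix the numbers $\ell_n$ accordingly.

{\em Step 3: a fixed point.} Let $\mathcal P$ be the set of probability measures on $\mathbb B$, with the weak-star topology. The set
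\[
X:=\mathcal F\times\prod_n\prod_{j\in J_n}\big([0,\ell_n/4]\times\mathcal P\big)
\]
is convex and compact in a locally convex product space. Given $(f,(r_j,p_j)_j)\in X$, let $\nu_j$ be $q_j(f)$ times the image of $p_j$ under $y\mapsto z_j+r_jy$. For $j\in J_n$ put
\[
W_j:=\sum_{i\ne j}U^{\nu_i},\qquad G_j(y):=\max\{V-W_j(z_j+r_jy),\,b_n/2\}\quad(y\in\mathbb B),
\]
where $i$ runs over the cells of all the cubes. Write $\tau_j:=\tau_{G_j}$, and define a new point by
\[
f':=\sum_n(1-\theta_n)U^{\sigma_n}-\chi\,U^{w_f\one_T},\qquad
r_j':=\Big(\frac{q_j(f)}{|\tau_j|}\Big)^{1/s},\qquad p_j':=\frac{\tau_j}{|\tau_j|}.
\]
By \eqref{far} and \eqref{cellA}, $f'\in\mathcal F$. Since $b_n/2\le G_j\le V$, \eqref{mass} and \eqref{cellC} give $0<r_j'\le\ell_n/4$. So we have a map of $X$ into itself.

This map is continuous. Each term in the series for $f'$ involves the kernel only away from its singularity, so it depends continuously on the point of $X$. The series converges uniformly by \eqref{cellA}. The measures $\nu_i$ with $i\ne j$ stay at distance at least $\ell_n/4$ from $\overline{B(z_j,\ell_n/4)}$, and their masses are dominated by the summable sequence $\frac32\int_{P_i}w$. Thus $G_j\in C(\mathbb B)$ depends continuously on the point of $X$, and so does $\tau_j$. The Schauder--Tychonoff theorem now provides a fixed point.

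{\em Step 4: the variational inequalities.} At the fixed point, put $\nu:=\sum_j\nu_j$ and $B_j:=\overline{B(z_j,r_j)}$. Since $|E|=0$, we have $\nu=w_f+\sum_n\sigma_n-w_f\one_T$. Using $U^{w_f}=U^w-f$ and $f=f'$, we obtain
\begin{equation}\label{final}
U^\nu=U^w+\sum_k\theta_kU^{\sigma_k}-(1-\chi)U^{w_f\one_T}.
\end{equation}
In particular, $U^\nu=V$ on $E$.

Now let $x\in B_j$ with $j\in J_n$. Then $\theta_n(x)=1$, so \eqref{final} remains true at $x$ when $\nu_j$ is omitted from both $\nu$ and $\sigma_n$. The point $x$ is interior to no cell other than $P_j$. By \eqref{cellB} and the definition of $b_k$,
\[
W_j(x)\le U^w(x)+\sum_k\theta_k(x)\,2^{-k-1}b_k\le U^w(x)+\frac{V-U^w(x)}2\le V-\frac{b_n}2.
\]
Hence $G_j(y)=V-W_j(z_j+r_jy)$ on all of $\mathbb B$. At the fixed point, $\nu_j$ is $r_j^s$ times the image of $\tau_j$, and therefore $U^{\nu_j}(z_j+r_jy)=U^{\tau_j}(y)$. By \eqref{gauss}, $U^\nu\ge V$ approximately everywhere on $B_j$, and $U^\nu\le V$ on $\supp\nu_j$.

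The balls $B_j$ lie in a bounded set and accumulate only on $E$, so $K:=E\cup\bigcup_jB_j$ is compact. They accumulate at every point of $E$, because $E$ has empty interior. Each of them has positive mass, so $\supp\nu=E\cup\bigcup_j\supp\nu_j$. Thus $U^\nu\le V$ on $\supp\nu$, which makes the energy of $\nu$ finite, and $U^\nu\ge V$ approximately everywhere on $K$. By \eqref{var1} and \eqref{var2}, $\nu/|\nu|=\mu_{s,K}$. Hence $E\subset S_{s,K}$.
\end{proof}

\appendix

\section{The density of the model potential}\label{app}

We verify \eqref{flat}. Put $p:=2-\kappa$, so that $0<p<1-\beta$ and $\Delta u_0=\kappa(\kappa-1)|x_d|^{-p}$. Integrate out the first $d-1$ variables and rescale. This shows that $\Lop(-u_0)=c_*\Lambda\Delta u_0$ is a positive multiple of $J\,|x_d|^{\kappa-\alpha}$, where
\[
J:=\int_{\R}\frac{1-|t|^{-p}}{|1-t|^{1+\beta}}\,dt
\]
converges absolutely. Substituting $t\mapsto1/t$ on $\{|t|>1\}$ gives
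\[
J=\int_{-1}^1\frac{(1-|t|^{p})\,(|t|^{\beta-1}-|t|^{-p})}{|1-t|^{1+\beta}}\,dt.
\]
The integrand is positive because $p<1-\beta$. Hence $J>0$.

\end{document}
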